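\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{bbm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ii}{\mathbbm{i}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\LL}{\textup{L}}
\newcommand{\CC}{\textup{C}}

\begin{document}

\title[Asymptotics of norms of unimodular multipliers]{Maximal growth and asymptotics of $\textup{L}^p$ norms of multipliers with homogeneous unimodular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2$ and let $\phi$ be any nonconstant smooth real function on the unit sphere in $\mathbb{R}^n$. We show that the Fourier multiplier with symbol $\exp(\mathbbm{i}\lambda\phi(\xi/|\xi|))$ has $\textup{L}^p$ norm comparable to $(p^\ast-1)|\lambda|^{n|1/p-1/2|}$, uniformly in $1<p<\infty$ and $|\lambda|\geq1$, where $p^\ast=\max\{p,p/(p-1)\}$. Its weak $\textup{L}^1$ norm is comparable to $|\lambda|^{n/2}$. The lower bounds need only $\phi\in\textup{C}^2$. This extends a theorem of Bulj and Kova\v{c} to all dimensions and all phases, and it answers two questions of Bulj. We also find the exact leading term of the norm when both $\lambda$ and $p^\ast$ tend to infinity. Its coefficient has an explicit limit for every phase in the plane and for the Riesz group in every dimension, but for $n\geq3$ it can oscillate indefinitely.
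\end{abstract}

\maketitle

\section{Introduction}
Fix $n\geq2$ and a real-valued \emph{phase function} $\phi$ on the unit sphere $\Sph$, and put $\Phi(\xi):=\phi(\xi/|\xi|)$. For $\lambda\in\R$ let $T_\phi^\lambda$ be the operator defined by
\[ (\widehat{T_\phi^\lambda f})(\xi)=e^{\ii\lambda\Phi(\xi)}\widehat f(\xi);\quad \xi\in\R^n\setminus\{0\}. \]
It is unitary on $\LL^2(\R^n)$. If $\phi$ is smooth, then it is also bounded on $\LL^p(\R^n)$ for $1<p<\infty$ and of weak type $(1,1)$. We denote the respective norms by $\|T_\phi^\lambda\|_p$ and $\|T_\phi^\lambda\|_{1,\infty}$, and we write $p^\ast:=\max\{p,p/(p-1)\}$. The basic example is the \emph{Riesz group}, which corresponds to $\phi(\xi)=\xi_1$.

Maz'ya \cite[Subsection~4.2]{Maz18} asked how fast $\|T_\phi^\lambda\|_p$ can grow as $|\lambda|\to\infty$. Following two-dimensional work of Dragi\v{c}evi\'{c}, Petermichl, and Volberg \cite{DPV06}, Bulj and Kova\v{c} \cite[Theorem~2]{BK23} proved that every $\phi\in\CC^\infty(\Sph)$ satisfies
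\begin{equation}\label{eq:BK}
\|T_\phi^\lambda\|_p\leq C_{n,\phi}\,(p^\ast-1)|\lambda|^{n|1/p-1/2|},\qquad \|T_\phi^\lambda\|_{1,\infty}\leq C_{n,\phi}\,|\lambda|^{n/2}
\end{equation}
for $1<p<\infty$ and $|\lambda|\geq1$. For each even $n$ they constructed a phase for which both inequalities can be reversed at nonzero integers $\lambda$. They also reversed them for the planar Riesz group at all real $|\lambda|\geq1$. Stolyarov \cite{Sto22} independently identified the exponent $n|1/p-1/2|$ and gave an example attaining it in each dimension, without the sharp dependence on $p$.

Bulj \cite{Bul23} then showed that this exponent is attained by every nonconstant smooth phase if $n=2$. For $n\geq3$ he showed that it is attained whenever $\phi$ has a nondegenerate local extremum, and hence generically. His constants depend on $p$ in an unspecified way, although he notes that the method of \cite{BK23} can be adapted to give the sharp dependence in the plane. The following questions were left open.

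\begin{problem}[from {\cite[Remarks~1 and~2]{Bul23}}]\label{prob:Bulj}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item Is there a nonconstant $\phi\in\CC^\infty(\Sph)$ with
\[ \liminf_{\lambda\to\infty}\lambda^{-n|1/p-1/2|}\|T_\phi^\lambda\|_p=0\,? \]
\item Do lower bounds that are sharp in both $p$ and $\lambda$ hold for all nonconstant smooth phases?
\end{enumerate}
\end{problem}

Our main result answers the first question negatively and the second one affirmatively. For nonsmooth phases the norms are suprema over Schwartz functions and are allowed to be infinite.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $\phi\in\CC^2(\Sph)$ be real-valued and nonconstant. There is a constant $c_{n,\phi}>0$ such that for every $p\in(1,\infty)$ and every real $\lambda$ with $|\lambda|\geq1$ we have
\begin{equation}\label{eq:mainstrong}
\|T_\phi^\lambda\|_p\geq c_{n,\phi}\,(p^\ast-1)|\lambda|^{n|1/p-1/2|}
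\end{equation}
and
\begin{equation}\label{eq:mainweak}
\|T_\phi^\lambda\|_{1,\infty}\geq c_{n,\phi}\,|\lambda|^{n/2}.
\end{equation}
In particular, both estimates in \eqref{eq:BK} are sharp for every nonconstant smooth phase in every dimension $n\geq2$.
\end{theorem}

\smallskip
With the order of growth settled, one can ask for the constant. Let $\phi$ be smooth and let $H(\xi)$ be the Hessian matrix of $\Phi$. Write $J(\xi):=|\det H(\xi)|$, and let $\nu(\xi)$ be the number of positive eigenvalues of $H(\xi)$ minus the number of negative ones. Define
\begin{equation}\label{eq:defW}
W_\phi^\lambda(x):=\sum_{\xi\,:\,\nabla\Phi(\xi)=x}\frac{e^{\ii\lambda\Phi(\xi)+\ii\pi\nu(\xi)/4}}{J(\xi)^{1/2}},\qquad
\kappa_\phi(\lambda):=\frac{\|W_\phi^\lambda\|_{\LL^1(\Sph)}}{n(2\pi)^{n/2}}.
\end{equation}
We will see in Subsection~\ref{subsec:phases} that the sum converges absolutely almost everywhere and that $\kappa_\phi$ is bounded.

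\begin{theorem}\label{thm:asympt}
Let $n\geq2$ and let $\phi\in\CC^\infty(\Sph)$ be real-valued and nonconstant. Then $\liminf_{\lambda\to\infty}\kappa_\phi(\lambda)>0$, and for $p\in(1,\infty)$, $\lambda\geq2$ we have
\begin{equation}\label{eq:asympt}
\bigg|\frac{\|T_\phi^\lambda\|_p}{p^\ast\lambda^{n|1/p-1/2|}}-\kappa_\phi(\lambda)\bigg|\leq\frac{C_{n,\phi}}{p^\ast}+\epsilon_\phi(\lambda),
\end{equation}
where $\epsilon_\phi(\lambda)$ does not depend on $p$ and tends to $0$ as $\lambda\to\infty$. Thus,
\[ \|T_\phi^\lambda\|_p=(1+o(1))\,\kappa_\phi(\lambda)\,p^\ast\lambda^{n|1/p-1/2|}\quad\text{as }\min\{\lambda,p^\ast\}\to\infty. \]
\end{theorem}

No relation between the sizes of $\lambda$ and $p^\ast$ is imposed. For a fixed $p$ the theorem determines the constant only up to a relative error $O(1/p^\ast)$. One might hope that the normalized norms converge for each fixed $p$, but the last part of the next theorem disproves this.

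\begin{theorem}\label{thm:examples}
\begin{enumerate}[(a)]
\item If $n=2$, $\phi$ is smooth, and $\gamma(\theta):=\phi(\cos\theta,\sin\theta)$, then
\[ \lim_{\lambda\to\infty}\kappa_\phi(\lambda)=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\big|\gamma'(\theta)_++e^{\ii\tau}\gamma'(\theta+\pi)_-\big|\dd\tau\dd\theta, \]
where $t_\pm:=\max\{\pm t,0\}$.
\item For the Riesz group in any dimension $n\geq2$ we have
\[ \lim_{\lambda\to\infty}\kappa_\phi(\lambda)=\frac{2^{2-n/2}\,\Gamma(n/2)\,\Gamma(n/4)}{n\,\pi^{3/2}\,\Gamma((n-1)/2)\,\Gamma(3n/4)}. \]
In the plane this number equals $2/\pi^2$.
\item For every $n\geq3$ there is a real-valued $\phi\in\CC^\infty(\Sph)$ such that, whenever $p^\ast$ is sufficiently large, $\lambda^{-n|1/p-1/2|}\|T_\phi^\lambda\|_p$ has no limit as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

\smallskip
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The first step is to show that $H$ is invertible somewhere for \emph{every} nonconstant phase. This uses the classical argument for the completeness of the flat leaves of a function with degenerate Hessian, for which we refer to Hartman and Nirenberg \cite{HN59}. The second step is a local linearization of the phase, of the kind used by Lebedev \cite{Leb11} for Beurling--Helson type estimates. We carry it out on all large annuli at once, and summing over the annuli produces the factor $p^\ast-1$.

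\smallskip
Theorems~\ref{thm:asympt} and~\ref{thm:examples}, proved in Sections~\ref{sec:asympt} and~\ref{sec:examples}, come from stationary phase and a result on symbols that need not be unimodular. If $m\in\CC^\infty(\R^n\setminus\{0\})$ is homogeneous of degree $0$, then the associated multiplier $T_m$ is the sum of a multiple of the identity and a principal value convolution with a smooth kernel
\[ K(x)=\Omega(x/|x|)\,|x|^{-n}; \]
see \cite[\S III.3.5, Theorem~6]{Ste70}.

\begin{theorem}\label{thm:general}
Let $n\geq2$ and let $m$ and $\Omega$ be as above. Suppose that $\lambda\geq2$ and $B>0$ are such that
\begin{equation}\label{eq:symbol}
|\partial^\alpha m(\xi)|\leq B\lambda^{|\alpha|}\quad\text{for }|\xi|=1,\ |\alpha|\leq n+1.
\end{equation}
Then for every $p\in(1,\infty)$ we have
\begin{equation}\label{eq:general}
-\frac{C_nB}{p^\ast}\leq\frac{\|T_m\|_p}{p^\ast\lambda^{n|1/p-1/2|}}-\frac{\|\Omega\|_{\LL^1(\Sph)}}{n\lambda^{n/2}}\leq C_nB\Big(\frac1{p^\ast}+\frac1{\log\lambda}\Big).
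\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:general}. For the lower bound we test on superpositions of dilated Gaussians, as in \cite{CDK21,BK23}. For the upper bound we run the stopping time argument of John and Nirenberg \cite{JN61}, crossing about $\log_2\lambda$ dyadic scales in each step, so that the loss per scale tends to zero. We then pass to $\LL^p$ by Calder\'{o}n's rearrangement method \cite{Cal66}.

\section{Preliminaries}

\subsection{Notation and terminology}
We write $X\lesssim_PY$ or $X=O_P(Y)$ if $|X|\leq C_PY$ with a constant depending only on the parameters $P$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi\ii x\cdot\xi}\dd x$, its inverse is $\check f$, and $g(x):=e^{-\pi|x|^2}$, so that $\widehat g=g$. The open ball with center $x$ and radius $r$ is $\mathbb{B}(x,r)$, and $\sigma$ is the surface measure on $\Sph$. We put $\mathcal A:=\{1<|x|<2\}$. If $U$ is homogeneous of degree $-n$, then
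\[ \int_{\mathcal A}U\dd x=\log2\int_{\Sph}U\dd\sigma. \]

For a function $F$ and an integer $k$ we set $F_{[k]}(x):=2^{kn}F(2^kx)$. The average of $F$ over a cube $Q$ is $\langle F\rangle_Q$. The decreasing rearrangement of $|F|$ is $F^\ast$, and $F^{\ast\ast}(t):=t^{-1}\int_0^tF^\ast(s)\dd s$. Recall that $F\mapsto F^{\ast\ast}$ is subadditive.

A Fourier multiplier has the same norm on $\LL^p$ and on $\LL^{p/(p-1)}$, and $T_\phi^{-\lambda}=T_{-\phi}^\lambda$. We can therefore take $\lambda$ positive and choose on which side of $2$ the exponent lies.

\subsection{Properties of homogeneous phases}\label{subsec:phases}
Euler's identity and its derivative read
\begin{equation}\label{eq:Euler}
\xi\cdot\nabla\Phi(\xi)=0,\qquad H(\xi)\xi=-\nabla\Phi(\xi).
\end{equation}
In particular, $J$ vanishes wherever $\nabla\Phi$ does. The functions $\nabla\Phi$ and $J^{1/2}$ are homogeneous of degrees $-1$ and $-n$, respectively.

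For the rest of this subsection let $\phi$ be smooth. By Sard's theorem the critical values of the map $\nabla\Phi$ form a cone of measure zero. Off this cone put
\[ W^\ast(x):=\sum_{\xi\,:\,\nabla\Phi(\xi)=x}J(\xi)^{-1/2}, \]
which is homogeneous of degree $-n$. The area formula gives
\[ \int_{\mathcal A}W^\ast\dd x=\int_{\{1<|\nabla\Phi|<2\}}J^{1/2}\dd\xi. \]
Passing to polar coordinates we get
\begin{equation}\label{eq:area}
\int_{\Sph}W^\ast\dd\sigma=\int_{\Sph}J^{1/2}\dd\sigma<\infty.
\end{equation}
Thus, $W_\phi^\lambda$ is defined almost everywhere, homogeneous of degree $-n$, and dominated by $W^\ast$.

If $x\mapsto\xi(x)$ is a smooth local inverse of $\nabla\Phi$, then $x\cdot\xi(x)=0$ by \eqref{eq:Euler}. Differentiating this identity, we obtain
\begin{equation}\label{eq:dualphase}
\nabla(\Phi\circ\xi)(x)=D\xi(x)^{\top}x=-\xi(x).
\end{equation}
It will be used together with a standard equidistribution fact.

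\begin{lemma}\label{lm:equi}
Let $O\subseteq\R^d$ be open and let $\Theta\colon O\to\R^l$ be a smooth submersion. Let $h(x,s)$ be continuous on $O\times\R^l$ and $2\pi$-periodic in each coordinate of $s$, with $\sup_s|h(\cdot,s)|$ integrable. Then
\[ \lim_{\lambda\to\infty}\int_Oh(x,\lambda\Theta(x))\dd x=\frac1{(2\pi)^l}\int_O\int_{[0,2\pi]^l}h(x,s)\dd s\dd x. \]
\end{lemma}

\begin{proof}
A cutoff in $x$ and Fej\'{e}r's theorem reduce the claim to $h(x,s)=u(x)e^{\ii k\cdot s}$ with $u\in\CC_{\textup{c}}(O)$ and $k\in\mathbb{Z}^l$. The case $k=0$ is trivial. Otherwise $k\cdot\Theta$ can locally be taken as a coordinate, and the Riemann--Lebesgue lemma applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In this section $\phi\in\CC^2(\Sph)$ is nonconstant and all constants may depend on $n$ and $\phi$.

\begin{lemma}\label{lm:Hessian}
The matrix $H(\xi)$ is invertible for some $\xi\neq0$.
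\end{lemma}

\begin{proof}
Let $r$ be the maximal rank of $H$ and let $U$ be the open set on which it is attained. Since $\R^n\setminus\{0\}$ is connected, $\nabla\Phi$ is not identically zero, so $r\geq1$ by \eqref{eq:Euler}. Consequently, $\nabla\Phi$ is not identically zero on $U$ either, and we fix $\xi_0\in U$ with $\nabla\Phi(\xi_0)\neq0$. Suppose that $r<n$.

We apply the constant rank theorem to the $\CC^1$ map $\nabla\Phi$. Each point of $U$ has a neighborhood $V\subseteq U$ with $\CC^1$ coordinates, ranging over a cube, in which the fibers of $\nabla\Phi|_V$ are obtained by fixing the first $r$ coordinates. Moreover, $\Sigma:=\nabla\Phi(V)$ is an $r$-dimensional $\CC^1$ submanifold. As $H$ is symmetric, the tangent space at $\xi$ of the fiber over $x$ is
\[ \ker H(\xi)=(\operatorname{im}H(\xi))^\perp=(T_x\Sigma)^\perp, \]
which does not depend on $\xi$. Hence each fiber is an open subset of an affine subspace, and $\ker H$ is constant on it. Both $\nabla\Phi$ and $\ker H$ are continuous on $U$, so a connectedness argument gives
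\begin{equation}\label{eq:segment}
v\in\ker H(\xi),\ \ [\xi,\xi+v]\subset U\quad\implies\quad\nabla\Phi(\xi+v)=\nabla\Phi(\xi).
\end{equation}

Take such coordinates around $\xi_0$. A small nonzero translation of the last coordinate is a $\CC^1$ map, defined near $\xi_0$, that preserves the fibers. Write it as $\xi\mapsto\xi+v(\xi)$. Then $v$ is of class $\CC^1$, $v(\xi)\in\ker H(\xi)$, and $v_0:=v(\xi_0)\neq0$. By \eqref{eq:Euler} we have $H(\xi_0)\xi_0\neq0$, so $v_0$ is not parallel to $\xi_0$ and the line $\xi_0+\R v_0$ avoids the origin. Define
\[ t_\ast:=\sup\{t\geq0:[\xi_0,\xi_0+tv_0]\subset U\}>0. \]

If $0<t<t_\ast$, then $[\xi,\xi+tv(\xi)]\subset U$ for all $\xi$ close to $\xi_0$. By \eqref{eq:segment}, these $\xi$ satisfy $\nabla\Phi(\xi+tv(\xi))=\nabla\Phi(\xi)$. Differentiation at $\xi_0$ yields
\[ H(\xi_0+tv_0)\,\big(I+tDv(\xi_0)\big)=H(\xi_0). \]
If $t_\ast$ were finite, this would hold for $t=t_\ast$ by continuity. Then $H(\xi_0+t_\ast v_0)$ would have rank $r$, so $\xi_0+t_\ast v_0$ would lie in the open set $U$, contrary to the definition of $t_\ast$. Therefore $t_\ast=\infty$, and
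\[ \nabla\Phi(\xi_0)=\lim_{t\to\infty}\nabla\Phi(\xi_0+tv_0)=0, \]
because $\nabla\Phi$ is homogeneous of degree $-1$. This contradicts the choice of $\xi_0$.
\end{proof}

\begin{lemma}\label{lm:annuli}
There are constants $c>0$ and $D>1$ such that for all $R\geq\lambda\geq1$ we have
\[ \int_{\{R/D<|x|<DR\}}|T_\phi^\lambda g|\dd x\geq c\lambda^{n/2}. \]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $F_{\lambda,t}$ be the inverse Fourier transform of $e^{\ii\lambda\Phi(\xi)}g(t\xi)$. If $t>0$, then $F_{\lambda,t}(x)=t^{-n}(T_\phi^\lambda g)(x/t)$. Taking $t=\lambda/R$, we see that it is enough to prove
\begin{equation}\label{eq:annuli}
\int_{\{\lambda/D<|x|<D\lambda\}}|F_{\lambda,t}|\dd x\gtrsim\lambda^{n/2};\quad\lambda\geq1,\ 0<t\leq1.
\end{equation}

By Lemma~\ref{lm:Hessian}, homogeneity, and the inverse function theorem, the image of $\{1/2<|\xi|<2\}$ under $-\nabla\Phi/2\pi$ contains a ball $\mathbb{B}(y_0,\rho)$. We can arrange that $|y_0|>2\rho$, and we choose $D$ so that $\mathbb{B}(y_0,2\rho)\subset\{1/D<|y|<D\}$. Fix $w\in\CC_{\textup{c}}^\infty(\mathbb{B}(0,1))$ with $|w|\leq1$ and $w(0)=1$. Put $s:=M\sqrt\lambda$, where $M\geq1$ will be a large constant.

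Every $x\in\mathbb{B}(\lambda y_0,\lambda\rho)$ satisfies $2\pi x=-\lambda\nabla\Phi(\xi)$ for some $\xi$ with $1/2<|\xi|<2$. The remainder
\[ \Delta(h):=\Phi(\xi+h)-\Phi(\xi)-\nabla\Phi(\xi)\cdot h \]
is $O(|h|^2)$ for all $h\neq-\xi$. This follows from Taylor's formula if $|h|\leq1/4$ and from the boundedness of $\Phi$ otherwise. By Fourier inversion,
\begin{align*}
&\int F_{\lambda,t}(x-z)\,e^{2\pi\ii\xi\cdot z}\,w(z/s)\dd z\\
&\qquad=e^{\ii\lambda\Phi(\xi)+2\pi\ii x\cdot\xi}\int e^{\ii\lambda\Delta(h/s)}\,g\big(t(\xi+h/s)\big)\,\widehat w(h)\dd h.
\end{align*}
Since $\int\widehat w=1$, the last integral equals $g(t\xi)+O(M^{-2})+O(M^{-1})$, and $g(t\xi)\geq e^{-4\pi}$. For a sufficiently large $M$ we conclude that
\[ \int_{\mathbb{B}(x,s)}|F_{\lambda,t}|\gtrsim1\quad\text{for every }x\in\mathbb{B}(\lambda y_0,\lambda\rho). \]
If $\lambda\geq\lambda_0:=\max\{1,(M/\rho)^2\}$, then $s\leq\lambda\rho$, and integration in $x$ gives
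\[ s^n\int_{\mathbb{B}(\lambda y_0,2\lambda\rho)}|F_{\lambda,t}|\gtrsim\lambda^n. \]
This proves \eqref{eq:annuli} for $\lambda\geq\lambda_0$.

Now let $(\lambda,t)\in[1,\lambda_0]\times[0,1]$. We claim that the distribution $F_{\lambda,t}$ does not vanish on the annulus in \eqref{eq:annuli}. For $t>0$ it is a nonzero real-analytic function. For $t=0$ it is homogeneous, so vanishing on the annulus would force it to be supported at the origin. Then $e^{\ii\lambda\Phi}$ would be a bounded polynomial, hence constant, which is impossible for a continuous nonconstant $\phi$.

Thus, there is a test function $u$, compactly supported in the annulus and with $|u|\leq1$, such that
\[ \int e^{\ii\lambda\Phi(\xi)}g(t\xi)\,\check u(\xi)\dd\xi\neq0. \]
This expression is continuous in $(\lambda,t)$, so the same $u$ bounds the left hand side of \eqref{eq:annuli} away from zero for all nearby parameters. Compactness of $[1,\lambda_0]\times[0,1]$ finishes the proof.
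\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\geq1$ and $1<p\leq2$. Lemma~\ref{lm:annuli} applies to each of the disjoint annuli $\{D^{2j}\lambda<|x|<D^{2j+2}\lambda\}$, $j\geq0$. Using H\"{o}lder's inequality on each of them we get
\[ \|T_\phi^\lambda g\|_{\LL^p}^p\gtrsim\lambda^{np/2}\sum_{j=0}^\infty(D^{2j}\lambda)^{-n(p-1)}\gtrsim\frac{\lambda^{n-np/2}}{p-1}. \]
Since $\|g\|_{\LL^p}\leq1$ and $(p-1)^{-1/p}\gtrsim(p-1)^{-1}=p^\ast-1$, this gives \eqref{eq:mainstrong}.

Next, suppose that $\mathcal N:=\|T_\phi^\lambda\|_{1,\infty}$ is finite. From $\|g\|_{\LL^1}=\|\widehat g\|_{\LL^1}=1$ we obtain $(T_\phi^\lambda g)^\ast(s)\leq\min\{1,\mathcal N/s\}$. Summing over the first $N$ annuli, for large $N$ we find
\[ Nc\lambda^{n/2}\leq\int_{\mathbb{B}(0,D^{2N}\lambda)}|T_\phi^\lambda g|\leq1+\mathcal N\log\big|\mathbb{B}(0,D^{2N}\lambda)\big|. \]
Dividing by $N$ and letting $N\to\infty$ gives $c\lambda^{n/2}\leq2n\mathcal N\log D$, which is \eqref{eq:mainweak}.
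\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
We normalize $B=1$. In this section constants depend only on $n$, unless indicated otherwise. Put
\[ A:=\lambda^{-n/2}\|\Omega\|_{\LL^1(\Sph)},\qquad\widetilde K:=\lambda^{-n/2}K,\qquad(Sf)(x):=\lambda^{n/2}(T_mf)(\lambda x). \]
The operator $S$ commutes with dilations, and $\|S\|_p=\lambda^{n/2-n/p}\|T_m\|_p$.

\subsection{Kernel estimates}
Fix a smooth, radial, radially nonincreasing function $\eta$ that equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Let $\psi(\xi):=\eta(\xi)-\eta(2\xi)\geq0$ and $G:=S\check\psi$.

If $a$ is smooth and supported in $\{1/2\leq|\xi|\leq2\}$, then Plancherel's theorem gives $\|x^\alpha S\check a\|_{\LL^2}=(2\pi\lambda)^{-|\alpha|}\|\partial^\alpha(ma)\|_{\LL^2}$. By \eqref{eq:symbol},
\begin{equation}\label{eq:weighted}
\big\|(1+|x|)^{n+1}S\check a\big\|_{\LL^2}\lesssim\|a\|_{\CC^{n+1}}.
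\end{equation}
Taking $a=\psi$ and applying the Cauchy--Schwarz inequality, for all $k\in\mathbb{Z}$ and $r>0$ we get
\begin{equation}\label{eq:tails}
\int_{\{|x|\leq r\}}|G_{[k]}|\lesssim2^kr,\qquad\int_{\{|x|\geq r\}}|G_{[k]}|\lesssim(2^kr)^{-1}.
\end{equation}

We have $m=\sum_km\,\psi(2^{-k}\cdot)$ in the sense of tempered distributions, and $\check m=K$ away from the origin. Since $\lambda^{n/2}K(\lambda x)=\widetilde K(x)$, it follows that
\begin{equation}\label{eq:Ksum}
\widetilde K=\sum_{k\in\mathbb{Z}}G_{[k]},\qquad\|G_{[k]}\|_{\LL^1(\mathcal A)}\lesssim2^{-|k|},
\end{equation}
with convergence in $\LL^1_{\textup{loc}}(\R^n\setminus\{0\})$. In particular, $A\lesssim1$.

Finally, for integers $a\leq b$ we have
\begin{equation}\label{eq:block}
\Big\|\sum_{a<k\leq b}G_{[k]}\Big\|_{\LL^1}\leq A(b-a)\log2+O(1).
\end{equation}
Indeed, the main term is the integral of $|\widetilde K|$ over $\{2^{-b}<|x|<2^{-a}\}$. By \eqref{eq:tails}, the terms of \eqref{eq:Ksum} with $k\leq a$ or $k>b$ contribute $O(1)$ on this annulus, and the terms with $a<k\leq b$ contribute $O(1)$ outside it.

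\subsection{The lower bound}
Let $1<p\leq2$ and $q:=p^\ast$. We need to show that $\|S\|_p\geq Aq/n-O(1)$. Since $A\lesssim1$, we can assume that $\delta:=n/q\leq1/2$.

First we check that $\mathcal E:=Sg-\widetilde K\one_{\{|x|>1\}}$ satisfies
\begin{equation}\label{eq:error}
\int|\mathcal E(x)|\,|x|^{-\delta}\dd x\lesssim1.
\end{equation}
The functions $a_k(\xi):=\psi(\xi)\big(g(2^k\xi)-\one_{\{k\leq0\}}\big)$ obey $\|a_k\|_{\CC^{n+1}}\lesssim4^{-|k|}$, and
\[ \mathcal E=\sum_{k\in\mathbb{Z}}(S\check a_k)_{[k]}+\one_{\{|x|\leq1\}}\sum_{k\leq0}G_{[k]}-\one_{\{|x|>1\}}\sum_{k>0}G_{[k]}. \]
By \eqref{eq:weighted}, the $k$-th term of the first sum contributes $O(2^{k\delta}4^{-|k|})$ to \eqref{eq:error}. The second sum is $O(1)$ in $\LL^2$, and $|x|^{-\delta}$ is uniformly square-integrable on the unit ball. The third sum is controlled by \eqref{eq:tails}. This proves \eqref{eq:error}.

For a positive integer $N$ define
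\[ f:=\sum_{k=1}^N2^{-k\delta}g_{[k]},\qquad h(x):=\overline{\operatorname{sgn}K(x)}\,|x|^{-\delta}\one_{\{2^{-N}<|x|<1\}}. \]
We have $Sg_{[k]}=\widetilde K\one_{\{|x|>2^{-k}\}}+\mathcal E_{[k]}$, so \eqref{eq:error} gives
\[ \int(Sf)h=\sum_{k=1}^N2^{-k\delta}\Big(A\,\frac{2^{k\delta}-1}{\delta}+O(2^{k\delta})\Big)=N\Big(\frac{Aq}n+O(1)\Big)+O_{n,q}(1). \]
Clearly $\|h\|_{\LL^q}^q\lesssim N$. H\"{o}lder's inequality for sums yields
\[ f(x)\leq\Big(\sum_{k=1}^Ng_{[k]}(x)\,|2^kx|^{-\delta p}\Big)^{1/p}\Big(\sum_{k\in\mathbb{Z}}g_{[k]}(x)\,|x|^n\Big)^{1/q}. \]
The second sum is $O(1)$, while $\int g(x)|x|^{-\delta p}\dd x=1+O(\delta)$. Consequently,
\[ \|f\|_{\LL^p}\|h\|_{\LL^q}\leq N\big(1+O(1/q)\big). \]
Letting $N\to\infty$ and using $A\lesssim1$ once more, we obtain $\|S\|_p\geq Aq/n-O(1)$.

\subsection{The upper bound}
Put $L:=\lfloor\log_2\lambda\rfloor$. The main work is in the following estimate.

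\begin{lemma}\label{lm:JN}
There are constants $L_0$ and $C$, depending only on $n$, with the following property. If $L\geq L_0$, $|f|\leq\one_E$ with $0<|E|<\infty$, and $F:=\lambda^{-n/2}T_mf$, then
\[ F^\ast(\lambda^{-n}t)\leq\beta\log_+\frac{|E|}t+C\quad\text{for }t>0,\qquad\text{where }\beta:=\frac An+\frac CL. \]
\end{lemma}

\begin{proof}
Note that $\|F\|_{\LL^2}^2\leq\lambda^{-n}|E|$. Let $P_k$ be the multiplier with symbol $\eta(2^{-k}\xi)$. Then $(P_k-P_{k-1})F$ is the convolution of $f$ with $\lambda^{-n}G_{[k]}(\cdot/\lambda)$. By \eqref{eq:block}, for $a\leq b$,
\begin{equation}\label{eq:middle}
\|P_bF-P_aF\|_{\LL^\infty}\leq A(b-a)\log2+O(1).
\end{equation}
In particular, Bernstein's inequality gives $\|\nabla(P_k-P_{k-1})F\|_{\LL^\infty}\lesssim2^k$, and hence
\begin{equation}\label{eq:low}
\|\nabla P_aF\|_{\LL^\infty}\lesssim2^a.
\end{equation}

\emph{A local estimate.} Let $Q$ be a dyadic cube of side $2^{-a}$, let $j\in\{0,\ldots,L\}$, and put $b:=a+j$. Let $Q^\ast$ be the set of points within distance $\lambda2^{-b}$ of $Q$. Since $\lambda2^{-b}\geq2^{-a}$, we have $|Q^\ast|\lesssim\lambda^n2^{-bn}$. Write $F-P_bF=F'+F''$, where the two terms come from $f\one_{Q^\ast}$ and $f\one_{\R^n\setminus Q^\ast}$, respectively. Plancherel's theorem gives
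\begin{equation}\label{eq:high}
\|F'\|_{\LL^2}^2\leq\lambda^{-n}|Q^\ast|\lesssim2^{-jn}|Q|,
\end{equation}
while \eqref{eq:tails} shows that, almost everywhere on $Q$,
\[ |F''|\leq\sum_{k>b}\int_{\{|x|\geq2^{-b}\}}|G_{[k]}|\lesssim1. \]
Let $c_Q$ be the value of $P_aF$ at the center of $Q$. Together with \eqref{eq:middle} and \eqref{eq:low}, the last bound gives $|F-c_Q|\leq Aj\log2+O(1)+|F'|$ almost everywhere on $Q$.

The case $j=0$ implies $\langle|F-c_Q|\rangle_Q\lesssim1$. It follows that the averages of $F$ over a dyadic cube and over its parent differ by $O(1)$. It also follows that, for every admissible $j$,
\begin{equation}\label{eq:local}
|F-\langle F\rangle_Q|\leq Aj\log2+C_1+|F'|\quad\text{a.e.\ on }Q.
\end{equation}

\emph{The stopping time.} Given $Q$ and $j$, select the maximal dyadic cubes $Q'\subset Q$ for which
\[ |\langle F\rangle_{Q'}-\langle F\rangle_Q|>Aj\log2+C_1+1. \]
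By \eqref{eq:local}, each of them satisfies $\langle|F'|^2\rangle_{Q'}\geq1$. By \eqref{eq:high}, their total measure is at most $C_22^{-jn}|Q|$, where we take $C_2\geq1$. Maximality and the comparison with the parent cube give
\[ |\langle F\rangle_{Q'}-\langle F\rangle_Q|\leq Aj\log2+C_3. \]
By Lebesgue's differentiation theorem, $|F-\langle F\rangle_Q|$ obeys the same bound almost everywhere on the part of $Q$ outside the selected cubes.

To start the iteration, take the maximal dyadic cubes in $\R^n$ with $|\langle F\rangle_Q|>1$. Their total measure is at most $\|F\|_{\LL^2}^2\leq\lambda^{-n}|E|$. Enlarging $C_3$ if needed, we have $|\langle F\rangle_Q|\leq C_3$ for each of them and $|F|\leq C_3$ almost everywhere outside them.

Now write an integer $k\geq0$ as $k=iL+j$ with $0\leq j<L$. We perform the selection $i$ times with parameter $L$ and then once with parameter $j$, each time inside the cubes of the previous generation. The result is
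\[ \big|\{|F|>Ak\log2+(i+2)C_3\}\big|\leq C_2^{i+1}2^{-kn}\lambda^{-n}|E|. \]
Put $\mu:=n\log2-(\log C_2)/L$ and choose $L_0$ so that $\mu\geq(n\log2)/2$ for $L\geq L_0$. Since $i\leq k/L$,
\[ \big|\{|F|>k(A\log2+C_3/L)+2C_3\}\big|\leq C_2e^{-\mu k}\lambda^{-n}|E|. \]
The smallest $k\geq0$ with $C_2e^{-\mu k}|E|\leq t$ is at most $\mu^{-1}\log_+(|E|/t)+O(1)$. It remains to observe that $(A\log2+C_3/L)/\mu=A/n+O(1/L)$.
\end{proof}

Suppose that $L\geq L_0$ and $q\geq4$, and let $f$ and $F$ be as in the lemma. For $t\leq|E|$, integration gives $F^{\ast\ast}(\lambda^{-n}t)\leq\beta\log(|E|/t)+O(1)$. For $t>|E|$, the $\LL^2$ bound gives $F^{\ast\ast}(\lambda^{-n}t)\leq(|E|/t)^{1/2}$. Both cases are summarized by
\begin{equation}\label{eq:Calderon}
F^{\ast\ast}(\lambda^{-n}t)\leq\beta\int_1^\infty\varphi(ut)\,\frac{\textup{d}u}u+C'\int_0^1\varphi(ut)\,\frac{\textup{d}u}{\sqrt u}
\end{equation}
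with $\varphi=\one_{[0,|E|)}$.

Any integrable simple function can be written as $f=\sum_ic_i\operatorname{sgn}(f)\one_{E_i}$ with $c_i>0$ and nested sets $E_i$, and then $f^\ast=\sum_ic_i\one_{[0,|E_i|)}$. By subadditivity, \eqref{eq:Calderon} holds for $F=\lambda^{-n/2}T_mf$ with $\varphi=f^\ast$. Taking $\LL^q$ norms in $t$ and applying Minkowski's inequality, we get
\[ \lambda^{n/q}\|F\|_{\LL^q}\leq\Big(\beta\int_1^\infty u^{-1-1/q}\dd u+C'\int_0^1u^{-1/2-1/q}\dd u\Big)\|f\|_{\LL^q}. \]
Therefore
\[ \|T_m\|_q\leq\lambda^{n(1/2-1/q)}\Big(\frac{Aq}n+\frac{Cq}L+4C'\Big), \]
which is the upper bound in \eqref{eq:general}.

In the remaining cases only the order of magnitude matters. If $L<L_0$ and $q\geq4$, then \eqref{eq:symbol} also holds with $2^{L_0}$ in place of $\lambda$. What we have proved gives $\|T_m\|_q\lesssim q$, and this suffices because $1/\log\lambda\gtrsim1$. If $2\leq q<4$, then interpolation between $\|T_m\|_2\leq1$ and $\|T_m\|_4\lesssim\lambda^{n/4}$ gives $\|T_m\|_q\lesssim\lambda^{n(1/2-1/q)}$, which suffices as well. The proof of Theorem~\ref{thm:general} is complete.

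\section{Proof of Theorem~\ref{thm:asympt}}\label{sec:asympt}
The symbol $m=e^{\ii\lambda\Phi}$ satisfies \eqref{eq:symbol} with $B$ depending only on $n$ and $\phi$. We keep the notation of the previous section. By Theorem~\ref{thm:general}, estimate \eqref{eq:asympt} follows once we show that $A/n-\kappa_\phi(\lambda)\to0$. By homogeneity this is a consequence of
\begin{equation}\label{eq:kernelasympt}
\lim_{\lambda\to\infty}\int_{\mathcal A}\big|\widetilde K(x)-(2\pi)^{n/2}W_\phi^\lambda(-2\pi x)\big|\dd x=0,
\end{equation}
since $(2\pi)^{n/2}W_\phi^\lambda(-2\pi x)=(2\pi)^{-n/2}W_\phi^\lambda(-x)$.

Let $W_k^\lambda$ be the sum in \eqref{eq:defW} with the factor $\psi(2^{-k}\xi)$ inserted in each term, and let $W_k^\ast$ be the analogous part of $W^\ast$. Then
\[ \sum_kW_k^\lambda=W_\phi^\lambda,\qquad|W_k^\lambda|\leq W_k^\ast,\qquad\sum_kW_k^\ast=W^\ast. \]
For a fixed $k$ we have
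\[ G_{[k]}(x)=\lambda^{n/2}\int e^{\ii\lambda(\Phi(\xi)+2\pi x\cdot\xi)}\,\psi(2^{-k}\xi)\dd\xi. \]
If $-2\pi x$ is a regular value of $\nabla\Phi$, then the phase of this integral has finitely many critical points on the support of the amplitude, all nondegenerate. At each of them $x\cdot\xi=0$ by \eqref{eq:Euler}. The method of stationary phase \cite[Theorems~7.7.1 and~7.7.5]{Hor90} therefore gives
\[ G_{[k]}(x)-(2\pi)^{n/2}W_k^\lambda(-2\pi x)\to0\quad\text{as }\lambda\to\infty \]
for almost every $x$.

These differences are uniformly integrable on $\mathcal A$. Indeed, $G_{[k]}$ is bounded in $\LL^2$ uniformly in $\lambda$, and $W_k^\lambda$ is dominated by $W^\ast$. By Vitali's theorem they tend to zero in $\LL^1(\mathcal A)$. By \eqref{eq:Ksum} and \eqref{eq:area}, their $\LL^1(\mathcal A)$ norms are bounded by a summable sequence in $k$ that does not depend on $\lambda$. Summing in $k$ proves \eqref{eq:kernelasympt}, and hence \eqref{eq:asympt}.

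Finally, Theorem~\ref{thm:main} shows that the quotient in \eqref{eq:asympt} is at least $c_{n,\phi}/2$ for every $p$. Fixing $p$ with $C_{n,\phi}/p^\ast\leq c_{n,\phi}/4$, we get $\liminf_{\lambda\to\infty}\kappa_\phi(\lambda)\geq c_{n,\phi}/4$.

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

\subsection{Two dimensions}
At $\xi=r(\cos\theta,\sin\theta)$ we have
\[ \nabla\Phi=r^{-1}\gamma'(\theta)\,(-\sin\theta,\cos\theta),\qquad\det H=-r^{-4}\gamma'(\theta)^2. \]
In particular, $\nu=0$ wherever $J\neq0$. The unit vector $(-\sin\theta,\cos\theta)$ has at most two preimages under $\nabla\Phi$. One has argument $\theta$ and modulus $\gamma'(\theta)$, if this number is positive. The other has argument $\theta+\pi$ and modulus $-\gamma'(\theta+\pi)$, if this number is positive. Hence
\[ \kappa_\phi(\lambda)=\frac1{4\pi}\int_0^{2\pi}\big|\gamma'(\theta)_++e^{\ii\lambda(\gamma(\theta+\pi)-\gamma(\theta))}\gamma'(\theta+\pi)_-\big|\dd\theta. \]
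On the open set where both terms are nonzero, $\gamma(\theta+\pi)-\gamma(\theta)$ has negative derivative, so Lemma~\ref{lm:equi} applies. Elsewhere the integrand does not depend on the exponential factor. This proves part (a).

\subsection{The Riesz group}
We treat a slightly larger class, which will be needed for part (c). Let $\phi(\xi)=b(\xi_1)$ on $\Sph$, where $b$ is smooth and odd, $b=0$ on $[0,t_0]$, and $b'>0$ on $(t_0,1]$ for some $t_0\in[0,1)$. Write $\xi=r(\cos\theta,u\sin\theta)$ with $0<\theta<\pi$ and $u\in\mathbb{S}^{n-2}$. Then
\begin{gather*}
\nabla\Phi=r^{-1}b'(\cos\theta)\sin\theta\,(\sin\theta,-u\cos\theta),\\
J=r^{-2n}\,b'(\cos\theta)^n\sin^2\theta\,|\cos\theta|^{n-2}.
\end{gather*}
For the second formula, note that the block of $H$ in the plane spanned by $(1,0)$ and $(0,u)$ has determinant $-r^{-4}(b'(\cos\theta)\sin\theta)^2$, and the other $n-2$ eigenvalues equal $-r^{-2}b'(\cos\theta)\cos\theta$.

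Thus, $\nabla\Phi$ maps $\{0<\theta<\arccos t_0\}$ diffeomorphically onto the cone
\[ O_1:=\big\{x:0<x_1/|x|<(1-t_0^2)^{1/2}\big\}. \]
Denote the inverse by $\xi^{(1)}$ and put $\Psi_1:=\Phi\circ\xi^{(1)}$. The preimages of $x\in O_1$ are exactly $\pm\xi^{(1)}(x)$, and almost every other $x$ has no preimage. Since $\Phi$ and $H$ are odd,
\begin{equation}\label{eq:zonal}
W_\phi^\lambda=w_1\cos(\lambda\Psi_1+c_1).
\end{equation}
Here $w_1=W^\ast$ is positive and continuous on $O_1$ and vanishes almost everywhere outside it, while $c_1$ is locally constant. By \eqref{eq:dualphase}, $\nabla\Psi_1=-\xi^{(1)}\neq0$. Lemma~\ref{lm:equi} on $O_1\cap\mathcal A$ and identity \eqref{eq:area} now give
\[ \lim_{\lambda\to\infty}\kappa_\phi(\lambda)=\frac1{n(2\pi)^{n/2}}\cdot\frac2\pi\int_{\Sph}J^{1/2}\dd\sigma. \]
For $b(t)=t$ the last integral equals
\[ \frac{2\pi^{(n-1)/2}}{\Gamma((n-1)/2)}\int_0^\pi\sin^{n-1}\theta\,|\cos\theta|^{n/2-1}\dd\theta=\frac{2\pi^{(n-1)/2}}{\Gamma((n-1)/2)}\,\frac{\Gamma(n/2)\Gamma(n/4)}{\Gamma(3n/4)}, \]
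and part (b) follows.

\subsection{A phase without a limit}
Let $n\geq3$ and take $b$ as above with $t_0=9/10$. Choose a smooth real function $\chi$ that equals $0$ for $|t|\leq1/2$ and $1$ for $|t|\geq4/5$. For a small $\varepsilon>0$ define
\[ \phi(\xi):=b(\xi_1)+b(\xi_2)+\varepsilon\chi(\xi_2);\quad\xi\in\Sph. \]
The gradients of the three summands are supported in the pairwise disjoint sets $\{|\xi_1|\geq9/10\}$, $\{|\xi_2|\geq9/10\}$, and $\{1/2\leq|\xi_2|\leq4/5\}$. Near these sets $\phi$ equals $b(\xi_1)$, $b(\xi_2)+\varepsilon$, and $\varepsilon\chi(\xi_2)$, respectively. Let the objects with index $2$ be defined as those in \eqref{eq:zonal}, with the first two coordinates interchanged. Then
\[ W_\phi^\lambda=w_1\cos(\lambda\Psi_1+c_1)+e^{\ii\varepsilon\lambda}w_2\cos(\lambda\Psi_2+c_2)+Z^\lambda. \]
Applying \eqref{eq:area} to the phase $\varepsilon\chi(\xi_2)$ gives $\|Z^\lambda\|_{\LL^1(\mathcal A)}\lesssim_{n,\chi}\varepsilon^{n/2}$.

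The open set $O_1\cap O_2$ is nonempty because $n\geq3$. On it, the vectors $\nabla\Psi_1=-\xi^{(1)}$ and $\nabla\Psi_2=-\xi^{(2)}$ lie in disjoint symmetric cones, so they are linearly independent. We apply Lemma~\ref{lm:equi} with $l=2$ on $O_1\cap O_2\cap\mathcal A$, and with $l=1$ on $(O_1\setminus\overline{O_2})\cap\mathcal A$ and $(O_2\setminus\overline{O_1})\cap\mathcal A$. It shows that, along the sequence $\lambda=(2\pi k+\tau)/\varepsilon$ with $k\to\infty$, the norm $\|W_\phi^\lambda-Z^\lambda\|_{\LL^1(\mathcal A)}$ tends to
\[ I(\tau):=\frac1{4\pi^2}\int_{\mathcal A}\int_{[0,2\pi]^2}\big|w_1(x)\cos s_1+e^{\ii\tau}w_2(x)\cos s_2\big|\dd s\dd x. \]
This quantity does not depend on $\varepsilon$. For nonzero real $y$ and $z$ we have
\[ \tfrac12\big(|y+z|+|y-z|\big)=\max\{|y|,|z|\}<|y+\ii z|. \]
Using the symmetry $s_2\mapsto s_2+\pi$, we conclude that $I(0)<I(\pi/2)$.

Consequently, $\liminf_{\lambda\to\infty}\kappa_\phi(\lambda)<\limsup_{\lambda\to\infty}\kappa_\phi(\lambda)$ if $\varepsilon$ is small enough. Whenever $2C_{n,\phi}/p^\ast$ is smaller than this gap, \eqref{eq:asympt} shows that $\lambda^{-n|1/p-1/2|}\|T_\phi^\lambda\|_p$ does not converge. This proves part (c).

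\section{Closing remarks}

\begin{remark}
Theorem~\ref{thm:general} also applies to powers of the complex Riesz transform $\mathcal R$, whose symbol on $\mathbb{C}$ is $\overline\zeta/|\zeta|$. The kernel of $\mathcal R^k$ satisfies $|\Omega|=k/2\pi$; see \cite[Section~1]{CDK21}. Taking $\lambda=k\geq2$, we get
\[ \|\mathcal R^k\|_p=\Big(\frac12+O\Big(\frac1{p^\ast}+\frac1{\log k}\Big)\Big)\,p^\ast k^{1-2/p^\ast}. \]
Carbonaro, Dragi\v{c}evi\'{c}, and Kova\v{c} \cite{CDK21} found the order of magnitude of these norms. They also conjectured their exact values and proved the corresponding lower bound. The formula above confirms their conjecture up to a factor $1+o(1)$ as $k$ and $p^\ast$ tend to infinity. The case $k=2$ of that conjecture is the Iwaniec conjecture, proved in the recent preprint \cite{AAB26}.
\end{remark}

\begin{remark}
Some regularity is necessary in Theorem~\ref{thm:main}. If $\phi$ is the indicator function of a hemisphere, then $T_\phi^\lambda$ is a combination of the identity and a directional Hilbert transform with bounded coefficients. We have not determined the weakest regularity under which \eqref{eq:mainstrong} holds.
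\end{remark}

\begin{remark}
Theorem~\ref{thm:examples}(c) rules out a general limit theorem for fixed $p$. For the Riesz group, our results confine all limit points of $\lambda^{-n|1/p-1/2|}\|T_\phi^\lambda\|_p$ to an interval of length $O_n(1)$ around $p^\ast\lim_{\lambda\to\infty}\kappa_\phi(\lambda)$. We do not know whether the limit exists in that case for each fixed $p\neq2$.
\end{remark}

\end{document}
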